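\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cU}{\mathcal U}
\newcommand{\CO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}

\title[The boundedness criterion for highest weight modules]
{A short proof of the boundedness criterion for simple highest weight
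modules of basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorelik and Grantcharov which
describes the simple bounded highest weight modules of a basic classical
Lie superalgebra. The proof is the same for all superalgebras. It rests on
the Poincar\'e--Birkhoff--Witt theorem and on the fact that tensoring with a
finite-dimensional module preserves boundedness. It also gives an upper
bound for the degree of every such module.
\end{abstract}

\maketitle

\section{Introduction}

A weight module is \emph{bounded} if the dimensions of its weight spaces have
a finite maximum, called the \emph{degree} of the module. Simple bounded
highest weight modules are the building blocks for all simple weight modules
with finite multiplicities: the latter are obtained from them by twisted
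localization and parabolic induction. For reductive Lie algebras this was
shown by Fernando \cite{F} and Mathieu \cite{M}, and for classical Lie
superalgebras by Dimitrov, Mathieu and Penkov \cite{DMP} and
Grantcharov \cite{Gr}.

The simple bounded highest weight modules were determined for
$\mathfrak q(n)$ in \cite{GGq}, for $D(2,1,a)$ in \cite{H}, and for
$\osp(1|2n)$ in \cite{FGG}. Gorelik and Grantcharov \cite{GG} then found a
criterion valid for every finite-dimensional Kac--Moody superalgebra $\fg$.
To each simple ideal of $\fg_0$ they attach a subalgebra $\ft$, which is a
simple Lie algebra or $\osp(1|2n)$, and a base $\Sigma_\ft$ of $\fg$
containing the simple roots of $\ft$. Their main theorem says that a simple
highest weight module $L$ is bounded exactly when, for each $\ft$, its
$\Sigma_\ft$-highest weight restricts to the highest weight of a simple
bounded $\ft$-module.

The difficulty lies in the sufficiency of this condition. Since the bases
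$\Sigma_\ft$ differ, the hypotheses concern different vectors of $L$, and one
needs a single vector which generates a bounded module over every simple
ideal of $\fg_0$. In \cite{GG} such a vector is found case by case. For
$\osp(m|2n)$ the argument uses the classification of simple bounded highest
weight modules over $\fsp_{2n}$ and $\osp(1|2n)$, the Enright functors
(see \cite{GS}), and a complete reducibility theorem.

We observe that \emph{every} weight vector of $L$ has the required property.
If $M\subset L$ is a nonzero bounded submodule over a simple ideal of
$\fg_0$, then the products of $M$ with the terms of the PBW filtration are
again bounded submodules, and they exhaust $L$ because $L$ is simple. This
replaces all three tools above, as well as the division into cases.

The device is a familiar one: it is how one shows that local nilpotence or
local finiteness passes from one vector of a simple module to all of them,
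cf.\ \cite[Lemma 3.4]{Kbook} and \cite{F}. The other steps of our proof
follow \cite{GG}. Lemma~\ref{lemLevi} is a standard fact which appears there
as Lemma 2.3.1, and the passage from the simple ideals to $\fg_0$, and from
$\fg_0$ to $\fg$, is that of \cite[\S4.4]{GG}. All of these steps are proved
below. A closely related result is due to Jiang \cite[Theorem A]{J}, who uses
the same bases to write the associated variety of a simple highest weight
$\osp(m|2n)$-module as a product. We do not use associated varieties.

In Section~\ref{prel} we fix the notation needed to state the criterion.
The criterion is Theorem~\ref{main}, and its proof is contained in
\S\ref{proofmain}. In Section~\ref{degree} we make the constant in the proof
explicit and so bound the degree of an arbitrary simple bounded highest
weight module. Sharper bounds were obtained in \cite[\S\S5, 6]{GG} for
$\osp(m|2n)$ when the module is strongly typical, or $m=3,4$, or $n=1$.

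\section{Preliminaries}\label{prel}

The ground field is $\CC$, and modules and submodules are $\ZZ_2$-graded.
Throughout, $\fg=\fg_0\oplus\fg_1$ is a finite-dimensional Kac--Moody
superalgebra. Thus $\fg$ is a finite product of simple Lie algebras and of
superalgebras from the list
$$\fsl(m|n)\ (m\neq n),\quad \fgl(n|n),\quad \osp(m|2n),\quad
D(2,1,a),\quad F(4),\quad G(3).$$
For their structure and for highest weight theory see \cite{K1,Mu}.

\subsection{Highest weight modules}\label{hw}
The Lie algebra $\fg_0$ is reductive. Fix a triangular decomposition
$\fg_0=\fn_0^-\oplus\fh\oplus\fn_0^+$, with set of simple roots $\Pi_0$.
By a \emph{base} we mean the set $\Sigma$ of simple roots of a triangular
decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$ such that
$\fn^+\cap\fg_0=\fn_0^+$. The set $\Sigma$ is linearly independent, and the
root spaces $\fg_\alpha$, $\alpha\in\Sigma$, generate $\fn^+$.

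The category $\CO$ consists of the finitely generated $\fg$-modules on which
$\fh$ acts diagonally and $\fn_0^+$ acts locally nilpotently. A simple module
$L\in\CO$ is a highest weight module for every base $\Sigma$, and we write
$L=L(\Sigma,\lambda)$ if $\lambda$ is its highest weight. The weights of $L$
then lie in $\lambda-\ZZ_{\geq0}\Sigma$, and the vectors annihilated by
$\fn^+$ form the one-dimensional space $L_\lambda$.

\subsection{Algebra $\fg_{ni}$}\label{gni}
We recall the setting of \cite[\S4.1]{GG}. The nonisotropic roots which
belong to at least one base form a set $\Pi_{ni}$. It is obtained from
$\Pi_0$ by replacing $\alpha$ with $\alpha/2$ whenever $\alpha/2$ is a root.
The Kac--Moody superalgebra with simple roots $\Pi_{ni}$ is denoted by
$\fg_{ni}$. Its simple factors $\ft$ are called its \emph{components}, and
they correspond to the connected components $\Pi(\ft)$ of $\Pi_{ni}$.

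Each $\Pi(\ft)$ is contained in a base. We let $\Sigma_\ft$ be \emph{any}
such base, and identify $\ft$ with the subalgebra of $\fg$ generated by
$\fg_{\pm\alpha}$, $\alpha\in\Pi(\ft)$. The following table lists the
components, each with a possible choice of $\Sigma_\ft$.

{\small
$$\begin{array}{l|l|l}
\fg & \ft & \Sigma_\ft\\ \hline
\fsl(m|n),\ \fgl(n|n) & \fsl_m,\ \fsl_n &
 \ve_1-\ve_2,\dots,\ve_m-\delta_1,\dots,\delta_{n-1}-\delta_n\\ \hline
\osp(2s+1|2n) & \fo_{2s+1} &
 \delta_1-\delta_2,\dots,\delta_n-\ve_1,\dots,\ve_{s-1}-\ve_s,\ \ve_s\\
 & \osp(1|2n) &
 \ve_1-\ve_2,\dots,\ve_s-\delta_1,\dots,\delta_{n-1}-\delta_n,\ \delta_n\\
 \hline
\osp(2s|2n) & \fo_{2s} &
 \delta_1-\delta_2,\dots,\delta_n-\ve_1,\dots,\ve_{s-1}-\ve_s,\
 \ve_{s-1}+\ve_s\\
 & \fsp_{2n} &
 \ve_1-\ve_2,\dots,\ve_s-\delta_1,\dots,\delta_{n-1}-\delta_n,\ 2\delta_n\\
 \hline
D(2,1,a) & \fsl_2\ \text{(three times)} &
 \ve_i-\ve_j-\ve_l,\ 2\ve_j,\ 2\ve_l\quad(\{i,j,l\}=\{1,2,3\})\\ \hline
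F(4) & \fo_7 &
 \frac12(\delta-\ve_1-\ve_2-\ve_3),\ \ve_3,\ \ve_2-\ve_3,\ \ve_1-\ve_2\\
 & \fsl_2 &
 \delta,\ \frac12(\ve_1-\ve_2-\ve_3-\delta),\ \ve_3,\ \ve_2-\ve_3\\ \hline
G(3) & G_2 & \delta+\ve_3,\ \ve_1,\ \ve_2-\ve_1\\
 & \osp(1|2) & \delta,\ \ve_1-\delta,\ \ve_2-\ve_1
\end{array}$$}

\noindent
Here $\fsl_1,\fo_1,\fo_2$ are to be omitted, and $\fo_4$ counts as two
components. A simple Lie algebra is its own only component. For a product one
takes the components of all the factors.

We need only two features of this list.
\begin{itemize}
\item[(a)] The even parts $\ft_0$ of the components are exactly the simple
ideals of $\fg_0$.
\item[(b)] The space $\fh\cap\ft=\fh\cap\ft_0$ is a Cartan subalgebra of
$\ft$. The restrictions to it of the elements of $\Pi(\ft)$ are the simple
roots of $\ft$, and so are linearly independent.
\end{itemize}
For $\lambda\in\fh^*$ we write $\lambda_\ft$ for the restriction of $\lambda$
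to $\fh\cap\ft$, and $L_\ft(\lambda_\ft)$ for the simple $\ft$-module with
this highest weight.

\subsection{Degree}
Let $\fa$ be one of $\fg,\fg_0,\ft,\ft_0$. An $\fa$-module $N$ is a
\emph{weight module} if $\fh\cap\fa$ acts on it diagonally. In this case we
put
$$\deg_\fa N:=\sup\{\dim N_\nu\mid \nu\in(\fh\cap\fa)^*\},$$
and call $N$ \emph{bounded} if this number is finite. The degree does not
increase on passing to a submodule or a quotient. Restriction from $\fg$ to
$\fg_0$, or from $\ft$ to $\ft_0$, leaves it unchanged, since the Cartan
subalgebra stays the same.

\subsection{PBW filtration}\label{pbw}
Let $\cU_r\subset\cU(\fg)$ be the span of the products of at most $r$
elements of $\fg$. These spaces are finite-dimensional and
$\ad\fg_0$-stable, and their union is $\cU(\fg)$. By the PBW theorem,
$\cU(\fg)=\cU_r\,\cU(\fg_0)$ for $r\geq\dim\fg_1$.

\section{Bounded modules}

For a simple module $L\in\CO$ and a component $\ft$ of $\fg_{ni}$, define
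$\lambda^\ft\in\fh^*$ by $L=L(\Sigma_\ft,\lambda^\ft)$.

\begin{thm}[Gorelik--Grantcharov {\cite[Theorem 4.3]{GG}}]\label{main}
Let $\fg$ be a finite-dimensional Kac--Moody superalgebra. A simple
$\fg$-module $L\in\CO$ is bounded if and only if, for every component $\ft$
of $\fg_{ni}$, the $\ft$-module $L_\ft((\lambda^\ft)_\ft)$ is bounded.
\end{thm}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}
We need two elementary lemmas.

\begin{lem}\label{lemLevi}
Let $v$ be a highest weight vector of $L=L(\Sigma_\ft,\lambda)$, and let
$M:=\cU(\ft)v$. Then $M\cong L_\ft(\lambda_\ft)$ and
$\deg_\ft M\leq\deg_\fg L$.
\end{lem}

\begin{proof}
The $\ft$-module $M$ is a highest weight module of highest weight
$\lambda_\ft$. It is the direct sum of the spaces $M\cap L_{\lambda-\gamma}$
with $\gamma\in\ZZ_{\geq0}\Pi(\ft)$. By \S\ref{gni}(b), distinct $\gamma$
have distinct restrictions to $\fh\cap\ft$. So these spaces are the
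$(\fh\cap\ft)$-weight spaces of $M$, which proves the inequality.

Let $M'$ be a nonzero $\ft$-submodule of $M$, and choose
$0\neq w\in M'\cap L_{\lambda-\gamma}$ with $\gamma$ of minimal height. For
$\alpha\in\Pi(\ft)$ we have $\fg_\alpha w=0$ by minimality. For
$\alpha\in\Sigma_\ft\setminus\Pi(\ft)$ we have $\fg_\alpha w=0$ because
$\gamma-\alpha\notin\ZZ_{\geq0}\Sigma_\ft$. Hence $\fn^+w=0$, so $w\in\CC v$
and $M'=M$. Thus $M$ is simple.
\end{proof}

\begin{lem}\label{lemF}
Let $\fa$ be $\fg_0$ or a simple ideal of $\fg_0$, and let $M$ be an
$\fa$-submodule of a weight $\fg$-module. Let $F\subset\cU(\fg)$ be a
finite-dimensional graded $\ad\fg_0$-stable subspace. Then the span $FM$ of
the vectors $um$ with $u\in F$, $m\in M$ is an $\fa$-submodule, and
$$\deg_\fa FM\leq\dim F\cdot\deg_\fa M.$$
\end{lem}

\begin{proof}
For $x\in\fa$ we have $x(um)=[x,u]m+u(xm)$. So $FM$ is an $\fa$-submodule,
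and it is a quotient of $F\otimes M$. The weight space
$(F\otimes M)_\nu=\bigoplus_\mu F_\mu\otimes M_{\nu-\mu}$ has dimension at
most $\dim F\cdot\deg_\fa M$.
\end{proof}

\subsubsection{}\label{steps}
Lemma~\ref{lemLevi} gives the ``only if'' part of the theorem.

For the converse, let $\ft_1,\dots,\ft_k$ be the components of $\fg_{ni}$,
and let $\fs_i$ be the even part of $\ft_i$. By \S\ref{gni}(a),
$$\fg_0=\fz\times\fs_1\times\dots\times\fs_k,$$
where $\fz\subset\fh$ is the centre of $\fg_0$. Let $v_i\in L$ be a highest
weight vector for $\Sigma_{\ft_i}$, and put $M_i:=\cU(\ft_i)v_i$. By
Lemma~\ref{lemLevi} and the hypothesis, $d_i:=\deg_{\fs_i}M_i$ is finite.

Take any nonzero homogeneous weight vector $v\in L$. Since $L$ is simple,
$v\in\cU(\fg)v_i$ for each $i$. Hence, by \S\ref{pbw}, the space $F:=\cU_r$
with $r$ large satisfies
\begin{equation}\label{choice}
v\in Fv_i\quad(i=1,\dots,k),\qquad \cU(\fg)=F\,\cU(\fg_0).
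\end{equation}
We now bound in turn the modules generated by $v$ over $\fs_i$, over $\fg_0$
and over $\fg$.

\smallskip
\emph{Step 1.} By Lemma~\ref{lemF}, $FM_i$ is an $\fs_i$-submodule of degree
at most $d_i\dim F$. It contains $v$, so it contains $N_i:=\cU(\fs_i)v$. Thus
$$\deg_{\fs_i}N_i\leq d_i\dim F.$$

\emph{Step 2.} Put $N:=\cU(\fg_0)v$, and consider the map
$$N_1\otimes\dots\otimes N_k\to N,\qquad
u_1v\otimes\dots\otimes u_kv\mapsto u_1\cdots u_kv\qquad
(u_i\in\cU(\fs_i)).$$
The algebras $\cU(\fs_i)$ commute with each other, so $u_iv=0$ implies
$u_1\cdots u_kv=0$. Hence the map is well defined, and it is a homomorphism
of $\fs_1\times\dots\times\fs_k$-modules. It is surjective because $\fz$ acts
on $N$ by scalars. Each weight space of its source is a single product
$(N_1)_{\nu_1}\otimes\dots\otimes(N_k)_{\nu_k}$. Therefore
$$\deg_{\fg_0}N\leq\prod_{i=1}^k\deg_{\fs_i}N_i.$$

\emph{Step 3.} By \eqref{choice} we have $L=\cU(\fg)v=FN$. Applying
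Lemma~\ref{lemF} with $\fa=\fg_0$, we obtain
\begin{equation}\label{bound}
\deg_\fg L\leq\dim F\cdot\deg_{\fg_0}N\leq(\dim F)^{k+1}\,d_1\cdots d_k.
\end{equation}
So $L$ is bounded, and the theorem is proved. \qed

\subsection{Remark}
Steps 1--3 make no use of highest weights: they only require that $v\in FM_i$
for some bounded $\fs_i$-submodules $M_i$, and that
$\cU(\fg)=F\,\cU(\fg_0)$. So they prove the following more general statement.
Let $\fg$ be any finite-dimensional Lie superalgebra such that $\fg_0$ is
reductive and a Cartan subalgebra $\fh$ of $\fg_0$ acts diagonally on $\fg$.
If a simple weight $\fg$-module contains a nonzero bounded $\fs$-submodule
for each simple ideal $\fs$ of $\fg_0$, then it is bounded.

\section{An upper bound for the degree}\label{degree}

This section is not needed for Theorem~\ref{main}. We show that $F$ in
\eqref{choice} can be chosen independently of $L$.

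\begin{cor}\label{cordeg}
Let $L\in\CO$ be a simple bounded $\fg$-module. Let $\ft_1,\dots,\ft_k$ be
the components of $\fg_{ni}$, and let $d_i$ be the degree of the
$\ft_i$-module $L_{\ft_i}((\lambda^{\ft_i})_{\ft_i})$. Then
$d_i\leq\deg_\fg L$ for each $i$, and
$$\deg_\fg L\leq 2^{(k+1)\dim\fg_1}\,d_1\cdots d_k.$$
\end{cor}

\begin{proof}
The lower bounds are in Lemma~\ref{lemLevi}. Let $F$ be the image of the
$\fg_0$-homomorphism
$$\Lambda\fg_1\to\cU(\fg),\qquad
x_1\wedge\dots\wedge x_p\mapsto
\frac1{p!}\sum_{\sigma\in S_p}\sgn(\sigma)\,
x_{\sigma(1)}\cdots x_{\sigma(p)}.$$
Then $F$ is graded and $\ad\fg_0$-stable, and $\dim F\leq2^{\dim\fg_1}$.

Let $\fp$ be a subalgebra of $\fg$. For $x_1,\dots,x_p\in\fp_1$, the image of
$x_1\wedge\dots\wedge x_p$ differs from $x_1\cdots x_p$ by an element of
$\cU(\fp)$ of lower filtration degree. By the PBW theorem and induction on
the degree,
\begin{equation}\label{sym}
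\cU(\fp)\subset F\,\cU(\fp_0).
\end{equation}
For $\fp=\fg$ this is the second condition in \eqref{choice}.

Fix a base $\Sigma$ with corresponding subalgebra $\fn^+$, and let $v\in L$
be a highest weight vector for $\Sigma$. Let $v_i$ be as in \S\ref{steps}.
The weights of $\cU(\fn^+)v_i$ are bounded above with respect to $\Sigma$, so
this space contains a nonzero vector annihilated by $\fn^+$. By \S\ref{hw} it
therefore contains $v$. Since $\fn_0^+v_i=0$, the inclusion \eqref{sym} for
$\fp=\fn^+$ gives
$$v\in\cU(\fn^+)v_i\subset F\,\cU(\fn_0^+)v_i=Fv_i.$$
Thus \eqref{choice} holds for this $F$ and $v$, and the assertion follows
from \eqref{bound}.
\end{proof}

\end{document}
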